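\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[left=3.2cm,right=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\scrP}{\mathscr{P}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\mbfe}{\mathbf{e}}
\newcommand{\fp}{\mathbin{\square}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cyc}{cyc}
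\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\cut}{cut}

\begin{document}

\title[The \texttt{cd}-index of an arbitrary matroid polytope]
{Cut formulas for arbitrary matroids: The \texttt{cd}-index from cyclic flats and modular pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Faustini and Vargas computed the almost-valuative invariants of connected split matroids.
We extend their formula to all matroids, for invariants whose hyperplane-cut formula holds on all polytopes,
such as the $f$-vector and the \texttt{cd}-index.
Cyclic flats are replaced by chains of cyclic flats, and modular pairs by nested families of complementary modular pairs.
It follows that the \texttt{cd}-index of any matroid base polytope is determined by the abstract lattice of cyclic flats,
with its sizes, ranks and modular pairs.
The only evaluations needed are those on matroids built from loops and coloops by direct sums and free products.
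No such extension exists if the cut formula is assumed for matroidal cuts alone.
We also show that the $f$-vector of a connected split matroid does not determine its \texttt{cd}-index.
\end{abstract}

\maketitle

\section{Introduction}

It is well understood how to evaluate a valuative invariant $\Psi$ on a matroid $M$.
Derksen and Fink \cite{DF10} proved that $\Psi$ is determined by its values on Schubert matroids.
A formula of Hampe \cite{Ham17}, in the form given by Ferroni \cite{Fer23}, writes $\Psi(M)$ as a sum over chains of cyclic flats.
In particular $\Psi(M)$ depends only on the \emph{configuration} of $M$, the abstract lattice of cyclic flats labelled by size and rank.
This is due to Eberhardt \cite{Ebe14} for the Tutte polynomial and to Bonin and Kung \cite{BK18} in general.

The face numbers of the base polytope $\scrP(M)$ are not valuative, and the configuration does not determine them.
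For connected split matroids, whose proper cyclic flats are pairwise incomparable,
Ferroni and Schr\"oter \cite{FS25} found that the missing information lies in the modular pairs of cyclic flats.
Faustini and Vargas \cite{FV25} carried this over to the \texttt{cd}-index by means of Kim's formula for hyperplane cuts \cite{Kim10}.
They call an invariant \emph{almost-valuative} if it obeys a formula of this type, and they prove that for $M$ connected and split
\begin{equation}\label{eq:FV}
\Psi(M)=\Psi(\Delta_{k,n})+\sum_{F}\bigl(\Psi(\Lambda^F_M)-\Psi(\Delta_{k,n})\bigr)-\sum_{\{F,G\}}W_{F,G}.
\end{equation}
The sums run over the proper cyclic flats and over their modular pairs, and $\Lambda^F_M$ is the matroid that keeps $F$ as its only proper cyclic flat.
They ask for a formula for the \texttt{cd}-index of an arbitrary matroid, and for the matroidal data on which it depends \cite[Question~6.4]{FV25}.

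We answer this question.
The proof of \eqref{eq:FV} relaxes one cyclic flat at a time, which cannot be done in general.
Instead we prove a single identity among base polytopes that all counts of flags respect.
We require the cut formula to hold on all polytopes, as it does for the $f$-vector and the \texttt{cd}-index.
Some strengthening of the definition in \cite{FV25} is unavoidable; see Proposition~\ref{prop:PG}.

\subsection*{Results and structure of the paper}
In Section~\ref{sec:flags} we define \emph{strongly almost-valuative} functions by a cut formula,
and \emph{face-valuative} functions by the linear relations they respect.
Proposition~\ref{prop:cut} shows that the first property implies the second.

In Section~\ref{sec:matroids} we attach to a chain $C$ of proper cyclic flats the matroid $M_C$,
which keeps only the cyclic flats of $M$ comparable with every member of $C$.
We also give a criterion for a combination of matroids to be a relation.

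Section~\ref{sec:geometry} studies \emph{separating pairs}, the modular pairs $\{F,G\}$ of proper cyclic flats with $F\wedge G=\varnothing$ and $F\vee G=E$.
Certain nested families $\calN$ of these, called \emph{admissible}, give a second kind of relaxation $M^{\calN}$; see Definition~\ref{def:admissible}.
The central step is Proposition~\ref{prop:cancel}, a cancellation among the separations of a fundamental graph.

Section~\ref{sec:formulas} proves the main theorem.
The \emph{modular configuration} of $M$ consists of the number $n$ of elements, the configuration, and the set of modular pairs in the lattice.
Let $\calS$ be the smallest class of matroids that contains the one-element matroids and is closed under direct sum and free product.
Let $\calS_n$ be the set of isomorphism classes of its $n$-element members.

\begin{theorem}\label{thm:main}
Let $\Psi$ be strongly almost-valuative or, more generally, face-valuative.
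\begin{enumerate}
\item For every matroid $M$ of rank $k$ on $n\ge1$ elements without loops or coloops,
\begin{equation}\label{eq:main}
\Psi(M)=\Psi(\Delta_{k,n})+\sum_{C\ne\varnothing}(-1)^{|C|-1}\bigl(\Psi(M_C)-\Psi(\Delta_{k,n})\bigr)
-\sum_{\calN\ne\varnothing}(-1)^{|\calN|-1}W_{\calN}.
\end{equation}
Here $C$ runs over chains of proper cyclic flats, $\calN$ runs over admissible families, and
\[
W_{\calN}=\sum_{D}(-1)^{|D|-1}\bigl(\Psi((M^{\calN})_D)-\Psi(\Delta_{k,n})\bigr),
\]
summed over all chains $D$ of proper cyclic flats of $M^{\calN}$, including the empty chain.
\item If $\Psi$ is invariant under matroid isomorphism, then every matroid $M$ on $n\ge 1$ elements satisfies
\[
\Psi(M)=\sum_{N\in\calS_n}c_N(M)\,\Psi(N).
\]
The integers $c_N(M)$ do not depend on $\Psi$, and are computed from the modular configuration of $M$ by iterating \eqref{eq:main}.
\end{enumerate}
In particular, the modular configuration of any matroid determines the \texttt{cd}-index of its base polytope.
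\end{theorem}

For connected split matroids, \eqref{eq:main} is \eqref{eq:FV} term by term.
The list $\calS_n$ cannot be shortened, because a face-valuative invariant can take arbitrary values on it.

Section~\ref{sec:applications} treats independence polytopes and gives a negative answer to \cite[Problem~6.7]{FV25}.

\subsection*{Notation}
\begin{itemize}
\item $M$ is a matroid of rank $k$ on a set $E$ of size $n$. It is \emph{reduced} if $E\neq\varnothing$ and it has no loops or coloops. Our reference for matroids is \cite{Oxl11}.
\item We identify a matroid with its base polytope. The uniform matroid is $\Delta_{k,E}$ or $\Delta_{k,n}$, and $\mbfe_U$ is the indicator vector of $U\subseteq E$.
\item $M[S,T]=(M|T)/S$ for $S\subseteq T$, and $\cyc U$ is the union of the circuits contained in $U$.
\item $\calZ(M)$ is the lattice of cyclic flats. A cyclic flat is \emph{proper} if it is neither $\varnothing$ nor $E$.
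\item Sets $F,G$ are \emph{modular} if $\rk F+\rk G=\rk(F\cup G)+\rk(F\cap G)$. In that case $M[F\cap G,F\cup G]$ is the direct sum of its restrictions to $F\sm G$ and $G\sm F$, and $M[F\cap G,F]=M[G,F\cup G]$.
\item $H^+$ and $H^-$ are the closed half-spaces of a hyperplane $H$. We say that $H$ \emph{cuts} a polytope that has points strictly on both sides of it.
\end{itemize}

\section{Flags of faces and relations among polytopes}\label{sec:flags}

\subsection{The \texttt{cd}-index and the cut formula}
Let $\FF$ be the free abelian group on the finite sequences of positive integers, including the empty sequence.
The \emph{flag vector} $f(\Pi)\in\FF$ of a bounded graded poset $\Pi$ is the sum, over all chains from its bottom to its top, of the sequence of rank jumps of the chain.
There is a bilinear product on $\FF$ with $f(\Pi\times\Pi')=f(\Pi)f(\Pi')$ \cite{Ehr96}.
We write $f[\sigma,P]$ for the flag vector of an interval in the face lattice of a polytope $P$.
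Such an interval is again the face lattice of a polytope.

The \texttt{cd}-index $\Psi_{cd}(P)$ is a polynomial in non-commuting variables $\mathbf c,\mathbf d$ that encodes $f[\varnothing,P]$ linearly and injectively \cite{BK91}.
Kim \cite{Kim10} proved that if $H$ cuts $P$, then
\begin{equation}\label{eq:Kim}
\begin{split}
\Psi_{cd}(P)={}&\Psi_{cd}(P\cap H^+)+\Psi_{cd}(P\cap H^-)-\Psi_{cd}(P\cap H)\,\mathbf c\\
&-\sum_{\sigma}\Psi_{cd}(\sigma\cap H)\,\mathbf d\,\Psi_{cd}([\sigma,P]),
\end{split}
\end{equation}
where $\sigma$ runs over the proper faces cut by $H$. Here we used that $[\sigma\cap H,P\cap H]\cong[\sigma,P]$.

\begin{definition}\label{def:strong}
A function $\Psi$ from the polytopes in $\RR^E$ to an abelian group is \emph{strongly almost-valuative}
if there is a function $\calE(\tau,v)$ of a polytope $\tau$ and of $v\in\FF$, additive in $v$, such that
\begin{equation}\label{eq:cut}
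\Psi(P)=\Psi(P\cap H^+)+\Psi(P\cap H^-)-\sum_{\sigma}\calE(\sigma\cap H,f[\sigma,P])
\end{equation}
whenever $H$ cuts $P$. The sum runs over all faces cut by $H$, including $P$.
\end{definition}

Equation~\eqref{eq:Kim} has this form.
So does the formula in \cite[Definition~5.7]{FV25}, where the term of $\sigma=P$ is $\Psi(P\cap H)$ times a constant and the other terms depend on $\sigma\cap H$ alone.
There, however, the formula is required only when $P$ and both halves are matroid polytopes.

\subsection{Relations}
Consider the free abelian group on the non-empty polytopes in $\RR^E$, and read the empty set as $0$.
Operations and functions on polytopes are extended linearly.
Let $\partial_uP$ be the face of $P$ on which the linear functional $u$ is maximal.
For an affine subspace $V$, let $\pi_VP$ be $P$ if $\aff P=V$ and $0$ otherwise.
Let $\deg$ be the sum of the coefficients.

\begin{definition}
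A \emph{test} is a composition of finitely many operators $\partial_u$ and $\pi_V$, followed by $\deg$.
A combination $x$ is a \emph{relation}, written $x\equiv0$, if every test vanishes on it.
A function on polytopes, or only on the matroids on $E$, is \emph{face-valuative} if it vanishes on all relations supported in its domain.
\end{definition}

Iterated face maps are classical in the study of valuations \cite{McM89}.
The operators $\pi_V$ let a test detect dimension, which a valuation cannot do.

\begin{lemma}\label{lem:closure}
The following operations send relations to relations:
\begin{enumerate}
\item Minkowski sum or Cartesian product with a fixed polytope $Y$;
\item intersection with a fixed polyhedron;
\item the operation $\cut_H$, which sends $P$ to $P\cap H$ if $H$ cuts $P$ and to $0$ otherwise;
\item replacing a polytope by the sum of its $j$-dimensional faces.
\end{enumerate}
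\end{lemma}

\begin{proof}
The relations form the largest subgroup of $\ker\deg$ that is stable under all $\partial_u$ and $\pi_V$.
For (1), note that $\partial_u(x+Y)=\partial_ux+\partial_uY$, that $\pi_V(x+Y)$ is a sum of terms $\pi_{V'}x+Y$, and that $\deg(x+Y)=\deg x$.
Here $+Y$ denotes Minkowski sum. Products are handled in the same way.

For (2) and (3), let $H^-=\{h\le0\}$ with $h$ affine.
We show that the relations $x$, together with the combinations $x\cap H$ and $x\cap H^-$, generate a stable subgroup of $\ker\deg$.
We may assume that $x=\pi_Vx$ and that $h$ is not constant on $V$.
Let $x_\pm$ be the part of $\partial_{\pm h}x$ that lies in $H$. It is selected by affine hulls, so it is a relation.
All polytopes in $x\cap H^--x_-$ have hull $V$, and all polytopes in
\[
x\cap H-x_+-x_-=\cut_Hx
\]
have hull $V\cap H$. This gives stability under the operators $\pi$, and reduces (3) to (2).
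The degree of $x\cap H^-$ equals that of the part of $\partial_{-h}x$ lying in $H^-$, so it is $0$.
The same holds for $H^+$, and then $\deg(x\cap H)=\deg(x\cap H^+)+\deg(x\cap H^-)-\deg x=0$.

It remains to apply $\partial_u$.
Choose reals $\lambda_1<\dots<\lambda_m$ that include $0$ and every $\lambda$ at which $\partial_{u-\lambda h}P$ changes, for each $P$ occurring in $x$.
Put $\lambda_i'=(\lambda_i+\lambda_{i+1})/2$.
If $P$ meets $H$, then by linear programming duality the $\lambda$ for which $\partial_{u-\lambda h}P$ meets $H$ form a non-empty closed interval.
For these $\lambda$ the intersection is $\partial_u(P\cap H)$. Hence
\[
\partial_u(P\cap H)=\sum_{i=1}^m(\partial_{u-\lambda_ih}P)\cap H-\sum_{i=1}^{m-1}(\partial_{u-\lambda'_ih}P)\cap H .
\]
The terms with positive parameter add up to $\partial_u(P\cap H)$ if the interval lies in $(0,\infty)$, that is, if $h>0$ on $\partial_uP$.
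Otherwise they add up to $0$.
In both cases, adding $(\partial_uP)\cap H^-$ to them gives $\partial_u(P\cap H^-)$.
Both identities also hold if $P$ misses $H$. This proves stability.

For (4), take a complete fan refining the normal fans of the polytopes in $x$, and a point $u_\gamma$ in the relative interior of each cone $\gamma$.
The relatively open cones with $\partial_{u_\gamma}P=\sigma$ partition the relatively open normal cone of $\sigma$.
Taking Euler characteristics, as in the antipode formula of \cite{AA23}, gives
$\sum_\gamma(-1)^{\dim\gamma}\partial_{u_\gamma}P=\sum_\sigma(-1)^{n-\dim\sigma}\sigma$.
Now take the part of dimension $j$.
\end{proof}

By a \emph{valuation} we mean a function that vanishes on every combination whose indicator functions sum to zero.
Intersecting a relation with a point and taking the degree shows that valuations are face-valuative.
Iterating (4) and taking the degree gives the following.

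\begin{corollary}\label{cor:cd}
The flag vector, the $f$-vector and the \texttt{cd}-index are face-valuative.
\end{corollary}

\subsection{From cuts to relations}

\begin{proposition}\label{prop:cut}
Every strongly almost-valuative function is face-valuative.
\end{proposition}

\begin{proof}
We prove the following by induction on $d=\dim V$:
a function $\Psi$ on the polytopes with hull $V$ that satisfies \eqref{eq:cut} vanishes on every relation $x=\pi_Vx$.
For $d=0$ we have $x=0$.
For $d>0$, fix a hyperplane $H$ of $V$ and write $V=H\times\RR$.
Let $D_H(P)$ be the sum over $\sigma$ in \eqref{eq:cut}. It is $0$ if $H$ does not cut $P$.

We use the following observation twice.
Let $z=\sum_ia_i\,\tau_i\otimes v_i$, with all $v_i$ in a subgroup $\FF'\subseteq\FF$, and suppose that each coordinate of $z$ in the standard basis of $\FF$ is a relation.
Write $z=\sum_lz_l\otimes b_l$ for a basis $(b_l)$ of $\FF'$.
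Every test $t$ gives $\sum_lt(z_l)b_l=0$, so each $z_l$ is a relation.
Hence $\sum_ia_i\calE(\tau_i,v_i)=0$, provided that $\calE(\cdot,v)$ vanishes on relations among the $\tau_i$ for all $v\in\FF'$.

For $0\le j<d$, let $\FF_j$ be generated by the vectors $f[\varnothing,Z]$ of polytopes $Z$ of dimension $d-j-2$, where $Z=\varnothing$ if $j=d-1$.

\smallskip
\noindent\emph{Claim.} For $v\in\FF_j$, the function $\calE(\cdot,v)$ vanishes on relations among $j$-dimensional polytopes in $H$.
\smallskip

We use a second induction, on $j$.
It suffices to treat $v=f[\varnothing,Z]$ and polytopes $\tau$ with a fixed hull $V'\subseteq H$.
Place $Z$ in $H$ so that the convex hull of $\tau\cup Z$ is the join $\tau*Z$. For a segment $J\subset\RR$, consider the functions
\[
\tau\longmapsto\Psi\bigl((\tau*Z)\times J\bigr)\qquad\text{and}\qquad\tau\longmapsto\Psi\bigl(\tau*(Z\times J)\bigr).
\]
Terms of the second kind are omitted throughout if $Z=\varnothing$.
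A hyperplane $H'$ of $V'$ that cuts $\tau$ extends to the hyperplane $\aff(H'\cup Z)\times\RR$ of $V$.
This divides either polytope into the two built in the same way from the halves of $\tau$.
The faces it cuts are built from a face $\tau'$ cut by $H'$ and from faces of the fixed polytopes $Z$ and $J$.
Once the latter are chosen, the section depends only on $\tau'\cap H'$, and the upper interval is the product of $[\tau',\tau]$ with a fixed poset.
So both functions satisfy a formula \eqref{eq:cut} on $V'$, and they vanish on relations because $j<d$.
Taking $J=[-1,1]$, $[0,1]$ and $[-1,0]$, we see that the same is true of
\begin{equation}\label{eq:isolate}
D_H\bigl((\tau*Z)\times[-1,1]\bigr)-D_H\bigl(\tau*(Z\times[-1,1])\bigr)
=\sum_{\varnothing\ne\tau'\le\tau}\calE\bigl(\tau',f[\tau',\tau]\,v\bigr).
\end{equation}
To check this equality, let $\tau'$ and $Z'$ be faces of $\tau$ and $Z$.
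In the first polytope, every non-empty $\tau'*Z'$ is the section of one cut face.
In the second, this holds exactly when $Z'\ne\varnothing$.
The upper interval is $[\tau',\tau]\times[Z',Z]$ in both.

If $\dim\tau'=i<j$, then $f[\tau',\tau]\,v=f[\tau',\tau*Z]$ lies in $\FF_i$.
The sum of these terms of \eqref{eq:isolate} vanishes on relations, by Lemma~\ref{lem:closure}(4), the observation and the second induction.
The remaining term is $\calE(\tau,v)$, which proves the claim.

Now let $x=\pi_Vx$ be a relation.
If $\dim(\sigma\cap H)=j$ in \eqref{eq:cut}, then $f[\sigma,P]\in\FF_j$.
So the claim, the observation and Lemma~\ref{lem:closure}(3),(4) give $D_H(x)=0$. Therefore
\[
\Psi(x)=\Psi\bigl(\pi_V(x\cap H^+)\bigr)+\Psi\bigl(\pi_V(x\cap H^-)\bigr),
\]
and both arguments on the right are relations.
Repeat this for every facet hyperplane of every polytope in $x$.
Each resulting relation is a multiple of a single closed chamber of the arrangement. It has degree $0$, so it is zero.
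\end{proof}

\section{Matroids, free products, and chains of cyclic flats}\label{sec:matroids}

\subsection{Cyclic flats and free products}
We use the following standard facts; see \cite{BdM08,Bon26}.
The lattice operations of $\calZ(M)$ are $F\vee G=\cl(F\cup G)$ and $F\wedge G=\cyc(F\cap G)$.
A matroid on $E$ is determined by its cyclic flats and their ranks.
The cyclic flats of $M^*$ are the complements of those of $M$.
For $F\subseteq G$ in $\calZ(M)$, the cyclic flats of $M[F,G]$ are the sets $Y\sm F$ with $Y$ in the interval $[F,G]$ of $\calZ(M)$.

Let $M_1,M_2$ be matroids of ranks $k_1,k_2$ on disjoint sets $E_1,E_2$.
The bases of their \emph{free product} $M_1\fp M_2$, due to Crapo and Schmitt \cite{CS05},
are the sets $B$ of size $k_1+k_2$ with $B\cap E_1$ independent in $M_1$ and $B\cap E_2$ spanning in $M_2$.
The product is associative. Its restriction to $E_1$ is $M_1$, its contraction by $E_1$ is $M_2$, and for $U_i\subseteq E_i$
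\[
\rk(U_1\cup U_2)=\min\{\rk U_1+|U_2|,\ k_1+\rk U_2\}.
\]
By \cite[Proposition~6.1]{CS05}, its cyclic flats are those of $M_1$ other than $E_1$, the sets $E_1\cup F$ with $\varnothing\ne F\in\calZ(M_2)$,
and also $E_1$ if $M_1$ has no coloops and $M_2$ has no loops.

\begin{lemma}\label{lem:products}
Direct sum with a fixed matroid, and free product with a fixed matroid on either side, preserve relations among matroids.
So does passing from $M$ to its independence polytope $\scrP_{\mathrm{ind}}(M)$.
\end{lemma}

\begin{proof}
We may split a relation by rank. Direct sums are Cartesian products.
We have $\scrP_{\mathrm{ind}}(M)=(\scrP(M)+[-1,0]^E)\cap[0,1]^E$, and dually the convex hull of the spanning sets is $\scrP_{\mathrm{sp}}(M)=(\scrP(M)+[0,1]^E)\cap[0,1]^E$.
The slice of $\scrP_{\mathrm{ind}}(M_1)\times\scrP_{\mathrm{sp}}(M_2)$ at coordinate sum $k_1+k_2$ contains all bases of $M_1\fp M_2$ and satisfies all its rank inequalities.
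So it is $\scrP(M_1\fp M_2)$. Now apply Lemma~\ref{lem:closure}.
\end{proof}

For the corresponding statement about free products and indicator functions, see \cite[Theorem~3.1]{Bon26}.

\subsection{Relaxing along a chain}
Let $M$ be reduced, and let $C=\{F_1\subset\dots\subset F_m\}$ be a possibly empty chain of proper cyclic flats. Put
\[
M_C=M[\varnothing,F_1]\fp M[F_1,F_2]\fp\cdots\fp M[F_m,E],
\qquad
\delta(M)=\sum_C(-1)^{|C|}(M_C-\Delta_{k,E}).
\]
The cyclic flats of $M_C$ are those of $M$ that are comparable with every member of $C$, with the same ranks.

We consider two conditions on a combination $x$ of matroids on $E$.
\begin{itemize}
\item[(A)] The corresponding combination of indicator functions is zero.
\item[(B)] Let $U\subseteq E$, let $M_1$ be a matroid on $U$ that has a circuit, and let $M_2$ be a matroid on $E\sm U$ of positive rank.
Then the coefficients in $x$ of the matroids $N$ with $N|U=M_1$ and $N/U=M_2$ sum to zero.
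\end{itemize}
Part (A) of the next lemma is a variant of the expansion in \cite{Ham17,Fer23}. One involution proves both parts.

\begin{lemma}\label{lem:toggle}
If $M$ is reduced, then $\delta(M)$ satisfies \textup{(A)} and \textup{(B)}.
\end{lemma}

\begin{proof}
Let $\varnothing\ne F\subsetneq E$.
Call a property of a matroid $N$ on $E$ \emph{local at $F$} if it implies $F\in\calZ(N)$ and depends only on $N|F$ and $N/F$.
The coefficients in $\delta(M)$ of the matroids with such a property sum to zero.
Indeed, $\Delta_{k,E}$ has no proper cyclic flat, and $F\in\calZ(M_C)$ exactly when $C\cup\{F\}$ is a chain in $\calZ(M)$.
For these $C$, adding or removing $F$ reverses the sign and changes neither $M_C|F$ nor $M_C/F$.

For (A), fix $y\in\Delta_{k,E}$ and a reduced matroid $N$ of rank $k$.
The function $g(U)=\langle\mbfe_U,y\rangle-\rk_NU$ is supermodular, so its maximizers are closed under intersection.
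They are closed under $\cl$ and $\cyc$ because $y\in[0,1]^E$.
So there is a least maximizing cyclic flat $F_N$, and $y\notin\scrP(N)$ if and only if $F_N$ is proper.
Since $g(U)+g(F)\le g(U\cap F)+g(U\cup F)$, we have $F_N=F$ if and only if the following holds:
$F$ is a cyclic flat, and $g(U)\le g(F)$ for all $U$ comparable with $F$, strictly so for cyclic flats $U\subsetneq F$.
This property is local at $F$. Summing over $F$ and using $\deg\delta(M)=0$ gives (A).

For (B), sort the matroids $N$ in question by $F=\cl_N(\cyc_NU)$, which is proper because $U$ is dependent and does not span.
This equation holds if and only if $F$ is a flat, $U\cap F$ is cyclic and spanning in $N|F$, and $U\sm F$ is independent in $N/F$.
In that case $N|U$ is $N|(U\cap F)$ with coloops added, and $N/U$ is $(N/F)/(U\sm F)$ with loops added.
So each class is defined by a property local at $F$.
\end{proof}

\subsection{A criterion for relations}
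For $S\subseteq T\subseteq E$, let $Q_{S,T}$ be the face of the cube $[0,1]^E$ on which the coordinates in $S$ are $1$ and those outside $T$ are $0$.
It meets $\scrP(M)$ if and only if $S$ is independent and $T$ is spanning, and then the intersection is $\mbfe_S+\scrP(M[S,T])$.
We call these the \emph{coordinate faces} of $\scrP(M)$.
Call a matroid polytope \emph{decomposable} if its matroid has at least two components with more than one element. Define
\[
\Theta(M)=\sum_{Q}(-1)^{\dim Q}\,\bigl(\scrP(M)\cap Q\bigr),
\]
where $Q$ runs over the faces of the cube for which $\scrP(M)\cap Q$ is decomposable.

\begin{proposition}\label{prop:criterion}
If a combination $x$ of matroids on $E$ satisfies \textup{(A)}, \textup{(B)} and $\Theta(x)=0$, then $x\equiv0$.
\end{proposition}

\begin{proof}
A \emph{detector} is the indicator function, on matroids $M$ on $E$, of a condition
\[
M|S=M_1,\qquad M[S,T]=N,\qquad M/T=M_2,
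\]
where $S\subseteq T$ and $M_1,N,M_2$ are fixed, and $N$ is reduced and disconnected.

\smallskip
\emph{Step 1: every detector vanishes on $x$.}
The matroid $N$ has a circuit and has positive rank.
So if $M_1$ has a circuit we can apply (B) with $U=S$, and if $M_2$ has positive rank we can apply (B) with $U=T$.
Otherwise the condition says that $\scrP(M)\cap Q_{S,T}=\sigma$, where $\sigma=\mbfe_S+\scrP(N)$.

The faces of the cube that contain $\sigma$ are the $Q=Q_{S\sm I,T\cup J}$ with $I\subseteq S$ and $J\subseteq E\sm T$.
The coefficient of $\sigma$ in $\Theta(x)$ is zero.
Hence it suffices to show that the indicator of $\scrP(M)\cap Q=\sigma$ vanishes on $x$ when $I\cup J\ne\varnothing$.

If $J\ne\varnothing$, put $U=(S\sm I)\cup J$.
The condition says that $S\sm I$ is a basis of $M|U$, that $I\cup(T\sm S)$ spans $M/U$, and that the restriction of $M/U$ to this set is $N$ with the coloops $I$ added.
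If $J=\varnothing$ and $I\ne\varnothing$, put $U=T\sm I$.
The condition says that $I$ is a basis of $M/U$, and that $S\sm I$ is independent in $M|U$ with contraction $N$.
In both cases the condition depends only on $M|U$ and $M/U$, and it forces $U$ to be dependent and non-spanning. So (B) applies.

\smallskip
\emph{Step 2: on matroids, every test lies in the group $\calV_E$ generated by the detectors and the integer-valued valuations.}
Together with (A) and Step 1, this will finish the proof.

If $\varphi\in\calV_U$ and $\psi\in\calV_{E\sm U}$, then $M\mapsto\varphi(M|U)\psi(M/U)$ lies in $\calV_E$.
When both factors are valuations, this function is a valuation \cite{AS23}.
When one factor is a detector, the function depends only on some triple $(M|S,M[S,T],M/T)$, and it vanishes unless the middle term is reduced and disconnected.
So it is a combination of detectors.

We use induction on $|E|$, and then on the number of operators in the test $t$.
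For $|E|\le1$ every function is a valuation, and $\deg$ is always a valuation.
On Cartesian products of a polytope in $\RR^U$ and one in $\RR^{E\sm U}$, a test is zero or is the product of a test on each factor.
Thus $t\in\calV_E$ as soon as there is a set $\varnothing\ne U\subsetneq E$ with
\begin{equation}\label{eq:factor}
t(M)=t(M|U\oplus M/U)\quad\text{for all }M.
\end{equation}

Suppose that $t=t'\circ\partial_u$. If all coordinates of $u$ are equal, then $t=t'$ on matroids.
Otherwise the greedy algorithm gives \eqref{eq:factor}, with $U$ the set of coordinates where $u$ is largest.

Suppose that $t=t'\circ\pi_V$. We may assume that $V$ is the hull of some matroid.
All matroids with this hull have the same components, loops and coloops.
If they have a loop $e$, then \eqref{eq:factor} holds with $U=\{e\}$.
If they have a coloop $e$, it holds with $U=E\sm\{e\}$.
If they are reduced and disconnected, then $t$ is a combination of detectors with $S=\varnothing$ and $T=E$.
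Finally, let them be connected of rank $k$.
Then $t$ is obtained by multiplying $t'$ by the indicator of rank $k$, which preserves $\calV_E$,
and subtracting the tests $t'\circ\pi_{V'}$ for the hulls $V'$ of disconnected matroids of rank $k$.
Those tests have just been treated.
\end{proof}

\section{The geometry of separating pairs}\label{sec:geometry}

In this section $M$ is reduced.

\subsection{Admissible families}
A \emph{separating pair} is an unordered modular pair $\{F,G\}$ of proper cyclic flats that are complements in $\calZ(M)$.
Being complements means that $F\cap G$ is independent and $F\cup G$ is spanning.
Two separating pairs are \emph{nested} if their members can be named so that $F\subseteq F'$ and $G\supseteq G'$.

\begin{definition}\label{def:admissible}
For a set $\calN$ of pairwise nested separating pairs, put
\[
K=\bigcup_{\{F,G\}\in\calN}(F\cap G),\qquad L=\bigcup_{\{F,G\}\in\calN}\bigl(E\sm(F\cup G)\bigr).
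\]
Nestedness makes these sets disjoint.
The family $\calN$ is \emph{admissible} if $K$ is independent, $E\sm L$ is spanning, and the \emph{core} $M[K,E\sm L]$ is reduced.
In that case we put $Q_{\calN}=Q_{K,E\sm L}$ and
\[
M^{\calN}=\Delta_{|K|,K}\fp M[K,E\sm L]\fp\Delta_{0,L}.
\]
\end{definition}

The empty family is admissible, with $M^\varnothing=M$.
Each $M^{\calN}$ is reduced of rank $k$, and its proper cyclic flats contain $K$ and avoid $L$.
Moreover $\scrP(M^{\calN})\cap Q_{\calN}=\scrP(M)\cap Q_{\calN}$.
Lemma~\ref{lem:tree} will express admissibility in terms of the lattice.

\subsection{Decomposable faces of the relaxations}
The \emph{fundamental graph} $\Gamma$ of a basis $B$ is the bipartite graph on $E$ that joins each $j\notin B$ to the other elements of its fundamental circuit.
Its components are those of the matroid \cite[Section~4.3]{Oxl11}.
The induced subgraph $\Gamma[W]$ is the fundamental graph of $B\cap W$ in $M[B\sm W,B\cup W]$.
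Write $X^\perp$ for the set of vertices outside $X$ that have no neighbour in $X$.

Let $\sigma$ be a decomposable coordinate face with a vertex $\mbfe_B$, and let $A$ be the set of coordinates that are not constant on $\sigma$.
Then $\Gamma[A]$ is disconnected and has no isolated vertex.
The faces of the cube through $\mbfe_B$ are the $Q_{B\sm W,B\cup W}$.
Such a face meets the base polytope in $\sigma$ if and only if $W=A\cup I$, where $I\subseteq A^\perp$ is \emph{stable}, meaning that it spans no edge.
So the coefficient of $\sigma$ in $\Theta$ is
\begin{equation}\label{eq:coefficient}
(-1)^{|A|}\sum_{I\subseteq A^\perp\text{ stable}}(-1)^{|I|}.
\end{equation}
This is zero if $\Gamma[A^\perp]$ has an isolated vertex.

\begin{lemma}\label{lem:theta}
We have $\Theta(\delta(M))=\Theta(M)$.
For admissible $\calN$, the combination $\Theta(M^{\calN})$ is the part of the sum defining $\Theta(M)$ in which $Q\subseteq Q_{\calN}$.
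\end{lemma}

\begin{proof}
Let $N$ be any reduced matroid on $E$, and let $\sigma,A,B,\Gamma$ be as above for $N$.
Write $A=A_1\sqcup A_2$ with both parts non-empty and no edges between them.
Let $F_i$ be the closure of the union of the fundamental circuits of the elements of $A_i\sm B$.
It is a cyclic flat containing $A_i$, and $F_i\cap B$ is the set of neighbours of $A_i\sm B$.
Hence $F_1$ and $F_2$ are incomparable, and
\begin{equation}\label{eq:avoid}
F_1\cap F_2\cap B\quad\text{is disjoint from}\quad A\cup A^\perp .
\end{equation}
An element of $(F_1\cap F_2)\sm B$ has all its neighbours in $F_1\cap F_2\cap B$, so it is an isolated vertex of $\Gamma[A^\perp]$. Therefore
\begin{equation}\label{eq:inside}
F_1\cap F_2\subseteq B\quad\text{if $\sigma$ has non-zero coefficient in }\Theta(N).
\end{equation}
The same argument applies to $N^*$ and $E\sm B$, which give the same graph and the same coefficient.

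The uniform matroid has no incomparable cyclic flats, so $\Theta(\Delta_{k,E})=0$.
Next let $N=M_C$ with $Y\in C$, and suppose that $\sigma$ has non-zero coefficient.
The set $Y$ is comparable with both $F_1$ and $F_2$, and it is dependent.
By \eqref{eq:inside} it is not contained in $F_1\cap F_2$, so $A\subseteq F_1\cup F_2\subseteq Y$.
Dually $A\subseteq E\sm Y$, a contradiction.
Thus $\Theta(M_C)=0$ for $C\ne\varnothing$, which proves the first statement.

Finally let $N=M^{\calN}$, so that $K\subseteq F_1\cap F_2$.
If $\sigma$ has non-zero coefficient, then $K\subseteq B\sm A$ by \eqref{eq:avoid} and \eqref{eq:inside}.
Dually $L$ avoids $B\cup A$, so $\sigma\subseteq Q_{\calN}$.
Whenever $\sigma\subseteq Q_{\calN}$, statement \eqref{eq:avoid} and its dual show that $K\cup L$ avoids $A\cup A^\perp$.
Then every $Q$ with $\scrP(N)\cap Q=\sigma$ lies in $Q_{\calN}$, where $\scrP(N)$ and $\scrP(M)$ agree.
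\end{proof}

\subsection{Nested separations cancel}
Fix a basis $B$ of $M$ with fundamental graph $\Gamma$.
Call $U\subseteq E$ \emph{tight} if $|B\cap U|=\rk U$. Equivalently, $U$ contains all neighbours of $U\sm B$.
Tight sets are closed under union, intersection, $\cl$ and $\cyc$, and any two of them are modular.

A \emph{separation} of $\Gamma$ is an unordered pair $\{X,Y\}$ of non-empty sets with $X^\perp=Y$ and $Y^\perp=X$.
Its \emph{separator} is $E\sm(X\cup Y)$. It is \emph{full} if $\Gamma[X\cup Y]$ has no isolated vertex.
Two separations are \emph{nested} if their sides can be named so that $X\subseteq X'$, or equivalently $Y\supseteq Y'$.

\begin{lemma}\label{lem:graph}
The map $\{F,G\}\mapsto\{F\sm G,G\sm F\}$ is a bijection from the separating pairs with $F\cap G\subseteq B\subseteq F\cup G$ to the full separations of $\Gamma$.
Two pairs are nested if and only if their images are.
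\end{lemma}

\begin{proof}
Given such a pair, put $X=F\sm G$ and $Y=G\sm F$. Both are non-empty, since $F\cap G$ is independent.
We have $|B\cap F|+|B\cap G|=k+|F\cap G|=\rk F+\rk G$.
So $F$ and $G$ are tight, and no edge joins $X$ to $Y$.
Since $F$ is cyclic, each element of $F\cap B$ has a neighbour in $F\sm B\subseteq X$.
Since $G$ is a flat, each element outside $G\cup B$ has a neighbour in $B\sm G\subseteq X$.
Thus every vertex outside $Y$ has a neighbour in $X$, and symmetrically. This says that $\{X,Y\}$ is a full separation.

Conversely, given a full separation, put $F=X\cup(B\sm Y)$ and $G=Y\cup(B\sm X)$.
These sets are tight, hence modular, and $F\cap G\subseteq B\subseteq F\cup G$.
Each element of $F\cap B$ has a neighbour in $X$, so $F$ is a union of fundamental circuits.
Each element outside $F\cup B$ has a neighbour in $Y$, so $F$ is a flat. The same holds for $G$.
The two constructions are mutually inverse, and both preserve the inclusions that define nestedness.
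\end{proof}

\begin{proposition}\label{prop:cancel}
We have $\sum_{\calN}(-1)^{|\calN|}\Theta(M^{\calN})=0$, where $\calN$ runs over all admissible families, including the empty one.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:theta}, only decomposable coordinate faces $\sigma$ of $\scrP(M)$ occur. Fix one, with $A,B,\Gamma$ as above.
For a set $\calX$ of pairwise nested separations, let $R_{\calX}$ be the union of their separators. We evaluate in two ways the sum
\begin{equation}\label{eq:double}
\sum_{(I,\calX)}(-1)^{|A|+|I|+|\calX|},
\end{equation}
taken over stable sets $I\subseteq A^\perp$ and nested families $\calX$ with $R_{\calX}\cap(A\cup I)=\varnothing$.

First fix $I$. Choose a component $A_1$ of $\Gamma[A]$, and put $Y_0=A_1^\perp$ and $X_0=Y_0^\perp$.
The map $\perp$ reverses inclusions and satisfies $X\subseteq X^{\perp\perp}$, so $X_0^\perp=Y_0$.
Also $X_0\supseteq A_1$ and $Y_0\supseteq(A\cup I)\sm A_1\ne\varnothing$.
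Hence $\{X_0,Y_0\}$ is a separation whose separator avoids $A\cup I$.
Any separation with this property has the connected set $A_1$ inside one side $X$, and then $X_0=A_1^{\perp\perp}\subseteq X^{\perp\perp}=X$.
So $\{X_0,Y_0\}$ is nested with all of them.
Adding it to $\calX$ or removing it reverses the sign, and \eqref{eq:double} is zero.

Now fix $\calX$ with $R_{\calX}\cap A=\varnothing$.
If $\Gamma-R_{\calX}$ has an isolated vertex, this vertex lies in $A^\perp$, and the sum over $I$ vanishes.
We check that this happens whenever some $\{X,Y\}\in\calX$ is not full.
Let $v$ be isolated in $\Gamma[X\cup Y]$.
Every member of $\calX$ has a side $Z$ contained in $X$ or in $Y$.
Since $v$ has no neighbour in $Z$, it lies in $Z\cup Z^\perp$.
So $v\notin R_{\calX}$, and $v$ is isolated in $\Gamma-R_{\calX}$.

We are left with the nested families of full separations for which $R_{\calX}$ avoids $A$ and $\Gamma-R_{\calX}$ has no isolated vertex.
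By Lemma~\ref{lem:graph}, these correspond exactly to the admissible families $\calN$ with $\sigma\subseteq Q_{\calN}$, and $R_{\calX}=K\cup L$.
For such a family the sum over $I$ is the coefficient of $\sigma$ in $\Theta(M^{\calN})$, by Lemma~\ref{lem:theta}.
For all other admissible families that coefficient is zero.
\end{proof}

\subsection{The core is visible in the lattice}
The modular configuration does not record which elements lie in which cyclic flats.
We show that it nevertheless determines the admissible families and the modular configurations of their cores.

\begin{lemma}\label{lem:piece}
Let $F,G\in\calZ(M)$ be modular and complementary, and let $N=M[F\cap G,F]$.
Then $Y\mapsto Y\sm G$ is an order isomorphism from $\{Y\in\calZ(M):(Y\vee G)\wedge F=Y\}$ onto $\calZ(N)$.
In $N$, the set $Y\sm G$ has rank $\rk(Y\vee G)-\rk G$ and nullity $|Y|-\rk Y$.
The sets $Y\sm G$ and $Y'\sm G$ are modular in $N$ if and only if $Y$ and $Y'\vee G$ are modular in $M$.
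\end{lemma}

\begin{proof}
Put $S=F\cap G$, an independent set. We use both descriptions $N=M[S,F]=M[G,F\cup G]$.

Let $X\in\calZ(N)$ and $Y=\cyc(X\cup S)$.
By the first description, $X\cup S$ is a flat of $M$ whose coloops lie in $S$. So $Y\in\calZ(M)$ and $Y\sm G=X$.
By the second, $(Y\vee G)\cap F=\cl(X\cup G)\cap F=X\cup S$. So $(Y\vee G)\wedge F=Y$.

Conversely, suppose that $(Y\vee G)\wedge F=Y$, and put $X=Y\sm G$.
The set $X\cup G=Y\cup G$ is cyclic, so $X$ is cyclic in $N$.
An element $e\in\cl_NX\sm X$ would lie in a circuit of $M$ inside $X\cup S\cup\{e\}\subseteq(Y\vee G)\cap F$, hence in $Y$, which is impossible.
So $X$ is a flat of $N$. Then $(Y\vee G)\cap F=X\cup S$ as before, and $\cyc(X\cup S)=Y$.

The rank is read from the second description and the nullity from the first.
Call $\rk U+\rk U'-\rk(U\cup U')-\rk(U\cap U')$ the defect of a pair $(U,U')$, and let $X'=Y'\sm G$.
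The defect of $(X,X')$ in $N$ equals that of $(X\cup S,X'\cup G)$ in $M$:
use the first description for $X$ and $X\cap X'$, and the second for $X'$ and $X\cup X'$.
Replacing $X\cup S$ by $Y$ removes coloops that lie in $S$.
This lowers the ranks of the first set and of the intersection equally, and leaves the union unchanged.
Replacing $X'\cup G$ by its closure $Y'\vee G$ adds only elements outside $F$, so it changes none of the four ranks.
\end{proof}

Let $\calN$ be a non-empty nested family.
Order the pairs $(F,G)$ with $\{F,G\}\in\calN$ by setting $(F,G)\le(F',G')$ if $F\subseteq F'$ and $G\supseteq G'$.
Exchanging the entries is an order-reversing involution $p\mapsto\bar p$, and any $p$ is comparable with $q$ or $\bar q$, for every $q$.
We never have both $p\le q$ and $p\le\bar q$, since a proper cyclic flat is not contained in an independent set.
By Dunwoody's theorem \cite[Theorem~2.1]{Dun79}, a finite poset with these properties is the set of directed edges of a tree.
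The involution is reversal, and $p\le q$ if and only if some directed path begins with $p$ and ends with $q$.
For a node $t$ with incoming edges $(F_1,G_1),\dots,(F_m,G_m)$, put
\[
F_t=F_1\vee\dots\vee F_m,\qquad G_t=G_1\wedge\dots\wedge G_m .
\]

\begin{lemma}\label{lem:tree}
The family $\calN$ is admissible if and only if $F_t$ and $G_t$ are complements in $\calZ(M)$ for every node $t$.
In that case each pair $F_t,G_t$ is modular, and the core is $\bigoplus_tM[F_t\cap G_t,G_t]$.
\end{lemma}

\begin{proof}
Put $X_t=\bigcup_iF_i$ and $Y_t=\bigcap_iG_i$, so that $F_t=\cl X_t$ and $G_t=\cyc Y_t$.
Since $F_i\subseteq G_j$ for $i\ne j$, the set $K_t=X_t\cap Y_t$ equals $\bigcup_i(F_i\cap G_i)$. Thus $K=\bigcup_tK_t$.

An element of $E_t=Y_t\sm X_t$ lies in $G\sm F$ for every edge $(F,G)$ of the tree that points towards $t$.
Conversely, an element $e\notin K\cup L$ directs each edge as $(F,G)$ with $e\in G\sm F$, and then $e\in E_t$ for a sink $t$.
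So the sets $E_t$ partition $E\sm(K\cup L)$, and any two of them lie on opposite sides of some pair.
Some may be empty, but $E_t\ne\varnothing$ if $t$ is a leaf.

Suppose that all pairs $F_t,G_t$ are complementary.
Then $K_t$ is independent, because a circuit in $K_t$ would lie in $F_t\wedge G_t$.
We show by induction that the union of the $K_t$ over any subtree is independent.
Split the subtree at an edge $\{F,G\}$.
The two smaller unions lie in $F$ and in $G$ respectively, and both contain $F\cap G$.
They are independent and $F,G$ are modular, so their union is independent.
Hence $K$ is independent, and dually $E\sm L$ is spanning.

So for both implications we may assume that there is a basis $B$ with $K\subseteq B\subseteq E\sm L$.
All flats occurring in $\calN$ are then tight, as in Lemma~\ref{lem:graph}. So are $X_t,Y_t,F_t,G_t$, which are therefore pairwise modular.
No edge of the fundamental graph joins two different sets $E_t$.
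Hence the core is the direct sum of the matroids
\[
N_t=M[B\sm E_t,B\cup E_t]=M[K_t,Y_t]=M[X_t,X_t\cup Y_t].
\]
The set $F_t\cap Y_t$ consists of $K_t$ and the loops of $N_t$, and those loops lie in $\cl K_t$.
So $N_t$ has no loop if and only if $F_t\cap Y_t$ is independent, that is, if and only if $F_t\wedge G_t=\varnothing$.
Dually, $N_t$ has no coloop if and only if $F_t\vee G_t=E$. This proves the equivalence.
When both conditions hold, $F_t\cap Y_t=K_t$, and $Y_t\sm G_t$ consists of coloops of $M|Y_t$ that lie in $K_t$.
Deleting them gives $N_t=M[F_t\cap G_t,G_t]$.
\end{proof}

\section{Formulas for arbitrary matroids}\label{sec:formulas}

\subsection{The identity}

\begin{theorem}\label{thm:identity}
For every reduced matroid $M$,
\[
\sum_{\calN\text{ admissible}}(-1)^{|\calN|}\,\delta(M^{\calN})\equiv0 .
\]
\end{theorem}

\begin{proof}
Each summand satisfies (A) and (B) by Lemma~\ref{lem:toggle}.
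Lemma~\ref{lem:theta}, applied to $M^{\calN}$, gives $\Theta(\delta(M^{\calN}))=\Theta(M^{\calN})$.
So $\Theta$ vanishes on the sum by Proposition~\ref{prop:cancel}, and Proposition~\ref{prop:criterion} applies.
\end{proof}

Since $W_{\calN}=-\Psi(\delta(M^{\calN}))$, applying $\Psi$ gives \eqref{eq:main}.
With Proposition~\ref{prop:cut}, this proves Theorem~\ref{thm:main}(1).
If $\Psi$ is a valuation, then all $W_{\calN}$ vanish by Lemma~\ref{lem:toggle}.

\begin{example}
Let $M$ be connected and split. Every non-empty chain is a singleton $\{F\}$, and $M_{\{F\}}=\Lambda^F_M$.
Every modular pair of distinct proper cyclic flats is separating, and no two such pairs are nested.
The family consisting of one pair $\{F,G\}$ is admissible, and the matroid $M^{F,G}$ attached to it has cyclic flats $\varnothing,F,G,E$.
So \eqref{eq:main} becomes \eqref{eq:FV}, with
\[
W_{F,G}=\Psi(\Lambda^F_M)+\Psi(\Lambda^G_M)-\Psi(\Delta_{k,n})-\Psi(M^{F,G}).
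\]
This is the error term of \cite{FV25}, as one sees by applying \eqref{eq:FV} to $M^{F,G}$.
\end{example}

\begin{example}
Let $M$ have rank $3$ on $\{1,\dots,6\}$, with proper cyclic flats $12$, $1234$ and $456$ of ranks $1$, $2$ and $2$. It is not split.
The separating pairs are $p=\{12,456\}$ and $q=\{1234,456\}$, and they are nested.
The families $\{p\}$, $\{q\}$ and $\{p,q\}$ are admissible, with cores
$\Delta_{1,2}\oplus\Delta_{2,3}$, $\Delta_{1,3}\oplus\Delta_{1,2}$ and $\Delta_{1,2}\oplus\Delta_{1,2}$.
The three non-empty chains inside $\{12,1234\}$ all give the same Schubert matroid $N$. Hence
\[
\Psi(M)=\Psi(N)+\Psi(M_{\{456\}})-\Psi(\Delta_{3,6})-W_{\{p\}}-W_{\{q\}}+W_{\{p,q\}}.
\]
The $f$-vectors of the three polytopes on the right are
\[
(14,47,62,37,10),\qquad(19,81,111,60,13),\qquad(20,90,120,60,12).
\]
For the $f$-polynomial, \cite[Proposition~2.7]{FS25} gives $W_{\{p\}}=W_{\{q\}}=t^2(1+t)(3+t)$ and $W_{\{p,q\}}=t^2(1+t)$.
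So $\scrP(M)$ has $f$-vector $(13,38,48,30,9)$.
\end{example}

\subsection{The data needed}
The next theorem, with Corollary~\ref{cor:cd}, completes the proof of Theorem~\ref{thm:main}.
It gives $\calS$ the role that Schubert matroids have for valuative invariants \cite{DF10}.

\begin{theorem}\label{thm:basis}
For every matroid $M$ on $n\ge1$ elements there are unique integers $c_N(M)$, $N\in\calS_n$,
such that $\Psi(M)=\sum_Nc_N(M)\Psi(N)$ for all face-valuative invariants $\Psi$.
They are determined by the modular configuration of $M$.
Every function from $\calS_n$ to an abelian group extends uniquely to a face-valuative invariant.
\end{theorem}

\begin{proof}
By induction on $n$ we construct a relation $M\equiv\sum_i\pm N_i$ with all $N_i\in\calS$,
in which the signs and isomorphism types are computed from the modular configuration.
The case $n=1$ is trivial.
By Lemma~\ref{lem:products}, it suffices to express $M$ through direct sums and free products of smaller matroids whose modular configurations we know.

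The numbers of loops and coloops are read from the bottom and the top of $\calZ(M)$, and these elements split off as direct summands.
So let $M$ be reduced.
For $F\subseteq G$ in $\calZ(M)$, the modular configuration of $M[F,G]$ is the interval $[F,G]$, with shifted labels and the same modular pairs.
The matroid $M$ is disconnected if and only if some separating pair has $\rk F+\rk G=k$, and then $M=M|F\oplus M|G$.

If $M$ is connected, we solve the relation of Theorem~\ref{thm:identity} for $M$.
The matroid $\Delta_{k,n}$ is a free product of coloops followed by loops.
Each $M_C$ with $C\ne\varnothing$ is a free product of smaller matroids $M[F,G]$.
Lemma~\ref{lem:tree} lists the admissible families.
Lemmas~\ref{lem:piece} and~\ref{lem:tree} give the modular configuration of each core,
because the lattice of a direct sum is the product lattice and modularity can be checked in each summand.
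The rank and size of the core determine $|K|$ and $|L|$.
Connectivity forces $K\cup L\ne\varnothing$ when $\calN\ne\varnothing$.
So each $(M^{\calN})_D$ is a free product of coloops, interval minors of the smaller core, and loops. This completes the induction.

For uniqueness, we construct for each $N\in\calS$ a sum of tests $\varphi_N$ with values in $\{0,1\}$,
such that $\varphi_N(N)=1$ and such that $\varphi_N(M)=1$ forces every basis of $M$ to be a basis of $N$.
On one element, take the indicator of $N$. If $N=N_1\fp N_2$ with $N_1$ on $E_1$, put
\[
\varphi_N(M)=\varphi_{N_1}(M|E_1)\,\varphi_{N_2}(M/E_1).
\]
This is a sum of tests.
Indeed, $\partial_{\mbfe_{E_1}}M=M|E_1\oplus M/E_1$, and applying $\partial_u$ or $\pi_V$ to one factor of a product is a sum of such operators applied to the product.
If $\varphi_N(M)=1$ and $B$ is a basis of $M$, then $B\cap E_1$ is independent in $N_1$ and $B\sm E_1$ spans $N_2$. So $B$ is a basis of $N$.
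If $N=N_1\oplus N_2$, multiply the same expression by the indicator that $E_1$ is a union of components of $M$. This depends only on the affine hull.

Summing $\varphi_N$ over all permutations of $E$ gives a face-valuative invariant.
It is positive on $N$, and it vanishes on $M$ unless $M\cong N$ or $M$ has fewer bases than $N$.
These invariants form a triangular matrix on $\calS_n$ with non-zero diagonal, which proves uniqueness.
For a relation $x$, all of them vanish on $\sum_Nc_N(x)N$, so $c_N(x)=0$.
Thus each $c_N$ is a face-valuative invariant, equal to $1$ on $N$ and $0$ on the rest of $\calS_n$. The last statement follows.
\end{proof}

\subsection{Matroidal cuts are not enough}
The hypothesis of Theorem~\ref{thm:main} cannot be weakened to \cite[Definition~5.7]{FV25}.

\begin{proposition}\label{prop:PG}
Let $M$ be the projective geometry $PG(3,2)$.
Let $\Psi$ be $1$ on matroids isomorphic to $M$, and $0$ on all others. Then
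\[
\Psi(P)=\Psi(P\cap H^+)+\Psi(P\cap H^-)-\Psi(P\cap H)
\]
whenever $H$ cuts a matroid polytope $P$ into two matroid polytopes.
Hence the value on $M$ of an almost-valuative invariant in the sense of \cite{FV25} is not determined by its correction term and its values on all other matroids.
\end{proposition}

\begin{proof}
We show that none of the four polytopes can be $\scrP(M)$.
The matroid of $P\cap H$ is disconnected, while $M$ is connected.
The base polytope of a binary matroid cannot be cut into two matroid polytopes \cite{CR11}, which excludes $P$.

Suppose that $\scrP(M)=\scrP(N)\cap H^-$ and that $H$ cuts $\scrP(N)$.
Then one facet inequality of $\scrP(M)$ fails on $\scrP(N)$, and all the others hold there.
Every basis of $M$ is a basis of $N$, so $N$ is simple of rank $4$.
For a connected matroid, the facet inequalities other than coordinate non-negativity are the rank inequalities of the non-trivial flats with connected restriction and contraction \cite{FeS05}.
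In $M$ these are all the points, lines and planes.

The bounds $0\le y_e\le1$ hold on $\scrP(N)$, so the failing inequality belongs to a line or a plane.
Suppose it is a line $\ell$. Two planes meeting in $\ell$ have rank $3$ in $N$ and their union has rank $4$, so $\rk_N\ell\le2$.
Suppose it is a plane $F$. All lines of $M$ have rank $2$ in the simple matroid $N$, so three non-collinear points of $F$ span $F$ in $N$, and $\rk_NF\le3$.
In both cases the inequality holds after all, a contradiction.
\end{proof}

\section{Applications and open questions}\label{sec:applications}

\subsection{Independence polytopes}
Faustini and Vargas also ask for a formula for the \texttt{cd}-index of the independence polytope of a split matroid \cite[Problem~6.3]{FV25}.
Lemma~\ref{lem:products} and Corollary~\ref{cor:cd} show that $M\mapsto\Psi_{cd}(\scrP_{\mathrm{ind}}(M))$ is a face-valuative invariant. This gives the following.

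\begin{corollary}
Both parts of Theorem~\ref{thm:main} hold for the \texttt{cd}-index of the independence polytope.
For connected split matroids it satisfies \eqref{eq:FV}, and so is expressed through its values on matroids with at most two proper cyclic flats.
\end{corollary}

\subsection{The $f$-vector does not determine the \texttt{cd}-index}
Problem~6.7 of \cite{FV25} asks whether the $f$-vector of a connected split matroid determines its flag vector, and reports that it does for $n\le12$.

\begin{proposition}
There are two connected paving matroids of rank $3$ on $28$ elements whose base polytopes have the same $f$-vector and different \texttt{cd}-indices.
\end{proposition}

\begin{proof}
Let $M_1$ and $M_2$ be simple of rank $3$, each with six $3$-point lines, two $4$-point lines, one $5$-point line and no other dependent lines.
Each of these lines meets at most one of the others.
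In $M_1$, three pairs of lines meet, of sizes $(3,5)$, $(3,4)$ and $(3,4)$. This uses $31-3=28$ points.
In $M_2$, four pairs meet, of sizes $(4,4)$, $(3,3)$, $(3,3)$ and $(3,3)$. This uses $27$ points, and we add one point in general position.

Both matroids are connected and split, and two of the lines are modular exactly when they meet.
Write $W(a,b)$ for the error term of two intersecting lines with $a+1$ and $b+1$ points.
By \cite[Proposition~2.7]{FS25} and \cite[Lemma~5.4]{FV25},
\[
W(a,b)=\sum_{i=2}^a\sum_{j=2}^b\binom ai\binom bj w_{ij}.
\]
Here $w_{ij}=(1+t)t^{i+j-2}$ for the $f$-polynomial, and $w_{ij}=\Psi_{cd}(\Delta_{1,i}\times\Delta_{1,j})\,\mathbf d\,\Psi_{cd}(\Delta_{1,28-i-j})$ for the \texttt{cd}-index.
Only the error terms in \eqref{eq:FV} differ, so
\begin{align*}
\Psi(M_2)-\Psi(M_1)&=W(2,4)+2W(2,3)-W(3,3)-3W(2,2)\\
&=(6+6-9-3)w_{22}+(4+2-6)w_{23}+w_{24}-w_{33}\\
&=w_{24}-w_{33}.
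\end{align*}
For the $f$-polynomial this is zero.
For the \texttt{cd}-index it is not, because $\Delta_{1,2}\times\Delta_{1,4}$ has $8$ vertices, $\Delta_{1,3}\times\Delta_{1,3}$ has $9$,
and $\mathbb Z\langle\mathbf c,\mathbf d\rangle$ has no zero divisors.
\end{proof}

\subsection{Questions}
Theorem~\ref{thm:main} takes the values of $\Psi$ on $\calS_n$ as input, just as \eqref{eq:FV} takes the values on uniform matroids and on the $\Lambda^F_M$.
Counting binary expressions gives $|\calS_n|<16^n$, and one table serves all matroids on $n$ elements.
We have no closed formula for its entries.

\begin{question}
Is there a direct recursion for the \texttt{cd}-index of a member of $\calS$ along its construction by direct sums and free products?
\end{question}

The proof of Proposition~\ref{prop:cut} uses that the correction is linear in the flag vector of $[\sigma,P]$.

\begin{question}
Does Proposition~\ref{prop:cut} remain true if the summand in \eqref{eq:cut} is an arbitrary function of the pair $(\sigma\cap H,P\cap H)$?
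\end{question}

\end{document}
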